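\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{$\triangleleft$}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Singularities of the Wronski map and the Gaudin model]
{The Heine--Stieltjes function,\\ singularities of the Wronski map,\\
and local algebras of the Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fuchsian equations with prescribed singular points, prescribed exponents
and only polynomial solutions form a finite intersection of Schubert
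varieties. This intersection is described by critical points of a function
going back to Heine and Stieltjes, and it is the spectrum of the $\gl_p$
Gaudin model. Mukhin, Tarasov and Varchenko proved that it is reduced if the
singular points are real or generic.

We determine which local structures occur for arbitrary distinct singular
points. The local algebras of these intersections are exactly the Milnor
algebras of isolated critical points of holomorphic functions.

More precisely, any finite collection of isolated singularities occurs in a
single fibre of the Wronski map, over a polynomial with distinct roots, and
is versally deformed when the roots move. This holds for the Grassmannian of
$p$-dimensional spaces of polynomials for every $p\geq2$ and all large
degrees, over $\C$ and over $\R$. As a consequence, any commuting matrices
are restrictions of linear combinations of the hamiltonians of a spin $1/2$
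Gaudin model.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Sec.~\ref{s11} introduces the Schubert intersections studied here, and
Sec.~\ref{s12} recalls what is known about them. Our results are stated in
Sec.~\ref{s13}, and their consequences for the Gaudin model in
Sec.~\ref{s14}.

\subsection{Schubert intersections and the Wronski map}\label{s11}
Let $G_p(\Poly_d)$ be the Grassmannian of $p$-planes in the space $\Poly_d$
of complex polynomials of degree at most $d$. The non-zero elements of a
$p$-plane $V$ have $p$ different orders of vanishing $e_1<\dots<e_p$ at a
point $z\in\C$, called the {\it exponents} of $V$ at $z$, and $p$ different
{\it degrees} $d_1<\dots<d_p$. The monic Wronskian $W_V$ vanishes at $z$ to
order $\sum_i(e_i-i+1)$ and has degree $\sum_i(d_i-i+1)$. The planes with
given exponents at $z$ form a Schubert cell whose codimension is the first
of these numbers. The planes with given degrees form a Schubert cell whose
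dimension is the second.

Fix distinct points $z_1,\dots,z_n\in\C$, exponents $e_i(j)$ at $z_j$, and
degrees $d_i$, such that
\begin{equation}\label{fuchs}
\sum_{j=1}^n\sum_{i=1}^p\bigl(e_i(j)-i+1\bigr)=\sum_{i=1}^p(d_i-i+1).
\end{equation}
By a {\it Schubert intersection} $\I$ we mean the scheme-theoretic
intersection of these $n+1$ cells. It coincides with the intersection of
their closures and is finite, \cite{EH}. Its points are the solution spaces
of the Fuchsian equations with the given data and only polynomial solutions.
Denote by $A_V$ the local algebra of $\I$ at a point $V$. The cells are
smooth and their codimensions add up to $\dim G_p(\Poly_d)$, so $A_V$ is a
complete intersection.

The basic case is the following. Let $\lambda=(\lambda_1\geq\dots\geq
\lambda_p\geq0)$ be a partition of $n$, and let $\Omega_\lambda\cong\C^n$ be
the cell of planes with degrees $d_i=\lambda_{p+1-i}+i-1$. The {\it Wronski
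map} $V\mapsto W_V$ sends $\Omega_\lambda$ to the space of monic polynomials
of degree $n$. Its fibre over a polynomial $W$ with distinct roots $z_j$ is
the Schubert intersection with exponents $0,1,\dots,p-2,p$ at every $z_j$.
If all $\lambda_i$ equal $d+1-p$, then $\Omega_\lambda$ is the open cell of
$G_p(\Poly_d)$. If moreover $p=2$, the fibre consists of the rational
functions of degree $d$ with critical points $z_j$, up to fractional linear
transformations of the target, \cite{Go}.

\subsection{The generating function and transversality}\label{s12}
For $V\in\Omega_\lambda$ with Wronskian $W$ as above, let $W_i$ be the monic
Wronskian of $V\cap\Poly_{d_i}$. The plane $V$ is {\it nondegenerate} if
$W_1,\dots,W_{p-1}$ have simple roots, different from the $z_j$, and no two
consecutive ones have a common root. Put $W_p=W$ and
\begin{equation}\label{Phi}
\Phi_\lambda(t;W)=\prod_{i=1}^{p-1}\frac{\Delta(W_i)}{\Res(W_i,W_{i+1})}\,.
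\end{equation}
Here $\Delta$ is the discriminant, $\Res$ is the resultant, and $t$ is the
list of roots of $W_1,\dots,W_{p-1}$, regarded as unknowns. This is the
{\it generating function} of \cite{S}, also called the master function. For
$p=2$ it is the function of Heine and Stieltjes,
\begin{equation}\label{HS}
\prod_{1\leq a<b\leq k}(t_a-t_b)^2\ \prod_{a=1}^k\prod_{j=1}^n(t_a-z_j)^{-m_j},
\end{equation}
with $k=\lambda_2$ and all $m_j=1$.

\begin{thmA}[Scherbak \cite{S}; Mukhin--Varchenko \cite{MV1}]
The nondegenerate planes with Wronskian $W$ are in bijection with the tuples
$(W_1,\dots,W_{p-1})$ whose roots satisfy the above distinctness conditions
and form a critical point of $\Phi_\lambda(\,\cdot\,;W)$.
\end{thmA}

The same papers treat arbitrary exponents. Scherbak conjectured that for
generic $z_j$ a Schubert intersection is transversal and all its points are
nondegenerate. The second assertion fails in general, \cite{MV3}. The first
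one follows from the next theorem, which contains the conjecture of B.~and
M.~Shapiro. See \cite{EG}, \cite{SV} for $p=2$, and \cite{Ry} for the Gaudin
models of other simple Lie algebras.

\begin{thmB}[Mukhin--Tarasov--Varchenko \cite{MTV1}]
Let $L_j$ be the irreducible $\gl_p$-module with highest weight
$(e_p(j)-p+1,\dots,e_1(j))$. The Bethe algebra of the Gaudin model with
points $z_j$, acting on the singular vectors of weight $(d_p-p+1,\dots,d_1)$
in $L_1\otimes\dots\otimes L_n$, is isomorphic to $\bigoplus_{V\in\I}A_V$,
and this action is the regular representation. If all $z_j$ are real, then
$\I$ is reduced and its points are real.
\end{thmB}

Theorem~B leaves open what the algebras $A_V$ can be when the $z_j$ are
neither real nor generic. The algebras $\C[x]/(x^\mu)$ are easy to obtain:
for $k=1$ the function \eqref{HS} is $1/W(t)$. For larger $k$ the parameters
enter $\log\Phi$ only through a function of one variable, and the
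interaction between different variables is fixed. We show that this
nevertheless puts no restriction on the critical points.

\subsection{Local algebras of Schubert intersections}\label{s13}
A {\it singularity} is a holomorphic germ $f$ at an isolated critical point.
Its {\it Milnor algebra} is
$\C\{x_1,\dots,x_r\}/(\partial_1f,\dots,\partial_rf)$.

\begin{thm}\label{T1}
A finite-dimensional local $\C$-algebra is isomorphic to the local algebra
of some Schubert intersection at some point if and only if it is the Milnor
algebra of a singularity.
\end{thm}

The condition is stronger than being a complete intersection, see
Sec.~\ref{s32}. Its sufficiency is a consequence of a more precise
statement, which is our main result.

Two singularities are {\it stably equivalent} if they differ by a change of
coordinates after adding constants and nondegenerate quadratic forms in new
variables. Their Milnor algebras are then isomorphic. Let $F(t;a)$ depend on
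parameters $a$, and let $t^1,\dots,t^s$ be isolated critical points of
$F(\,\cdot\,;a^0)$ with Milnor algebras $A_1,\dots,A_s$. We call $F$
{\it versal} at these points if the functions $\partial F/\partial a_j$,
taken at $a=a^0$, span $A_1\oplus\dots\oplus A_s$ as a vector space.

\begin{thm}\label{T2}
For any singularities $f_1,\dots,f_s$ there is a number $N$ with the
following property. Let $p\geq2$, and let $\lambda$ be a partition with at
most $p$ parts and $\lambda_2\geq N$. Then there are distinct nondegenerate
planes $V^1,\dots,V^s\in\Omega_\lambda$ with a common Wronskian $W$ having
distinct roots, such that
\begin{itemize}
\item[(i)] the germ of $\log\Phi_\lambda(\,\cdot\,;W)$ at the critical point
given by $V^i$ is stably equivalent to $f_i$;
\item[(ii)] the family $\log\Phi_\lambda$, with the coefficients of $W$ as
parameters, is versal at these $s$ points;
\item[(iii)] $A_{V^i}$ is isomorphic to the Milnor algebra of $f_i$.
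\end{itemize}
If the $f_i$ have real coefficients, then $W$, the planes, the critical
points and the equivalences can be chosen real.
\end{thm}

In particular the theorem applies to $G_p(\Poly_d)$ whenever $p\geq2$ and
$d+1-p\geq N$. It also describes the Wronski map itself near these planes.
Let $\varphi_1,\dots,\varphi_\mu$ represent a basis of the Milnor algebra of
$f$. The {\it catastrophe map} of $f$ is the germ of the projection
$$
\Bigl\{(x,a)\ :\ d_x\Bigl(f+\sum_l a_l\varphi_l\Bigr)=0\Bigr\}
\longrightarrow\C^\mu,\qquad (x,a)\mapsto a .
$$

\begin{cor}\label{C1}
The germ of the Wronski map at $V^i$ is isomorphic to the product of the
catastrophe map of $f_i$ and an identity map.
\end{cor}

It was suggested in \cite{S} that the nondegenerate planes might be exactly
the simple points of a Schubert intersection. By Theorems~\ref{T1}
and~\ref{T2}, every local algebra which occurs at all occurs at a
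nondegenerate plane.

Heine allowed arbitrary complex exponents in \eqref{HS}. The phenomenon does
not depend on their values.

\begin{thm}\label{T3}
For any singularities $f_1,\dots,f_s$ there are $k$ and $n_0$ with the
following property. For any $n\geq n_0$ and any non-zero complex numbers
$m_1,\dots,m_n$ there are distinct $z_1,\dots,z_n$ such that the logarithm
of \eqref{HS} has critical points stably equivalent to $f_1,\dots,f_s$, and
is versal at these points with the $z_j$ as parameters.
\end{thm}

These are universality statements in the spirit of \cite{Va}.

\subsection{The Gaudin model}\label{s14}
By Theorems~B and~\ref{T1}, the local factors of the Bethe algebras in
Theorem~B are exactly the Milnor algebras. All of them appear already for
spin $1/2$. In that case the hamiltonians are the operators
\begin{equation}\label{H}
H_j=\sum_{l\neq j}\frac{1-P_{jl}}{z_j-z_l}\,,\qquad 1\leq j\leq n,
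\end{equation}
on $(\C^2)^{\otimes n}$, where $P_{jl}$ permutes two factors. Versality
gives the following.

\begin{cor}\label{C2}
Let $X_1,\dots,X_m$ be commuting operators on a finite-dimensional complex
vector space $E$. There are distinct $z_1,\dots,z_n$, linear combinations
$Y_1,\dots,Y_m$ of the hamiltonians \eqref{H}, and an injective linear map
$\iota:E\to(\C^2)^{\otimes n}$ such that $Y_l\,\iota=\iota X_l$ for all $l$.
\end{cor}

\bigskip\noindent
{\bf Plan of the paper}

In Sec.~\ref{s2} we prove a version of Theorem~A which keeps track of
nilpotents and allows any flag in $V$. Arbitrary flags were used in
\cite{MV1}, and for isolated critical points the local algebras were
compared in \cite{MTV2}. In Sec.~\ref{s3} we deduce the necessity in
Theorem~\ref{T1}, including the case of degenerate planes. This half agrees
with the description of Bethe states as Lagrangian intersections, see for
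instance \cite{NRS}.

The main new construction is Proposition~\ref{P2} of Sec.~\ref{s4}. It
produces Hessians of \eqref{HS} with a large kernel in sufficiently general
position. In Sec.~\ref{s5} we prove Theorems~\ref{T2} and~\ref{T3}. The
passage there from one partition to all larger ones uses the asymptotic
method of \cite{ReV}, \cite{MV2}. Sec.~\ref{s6} contains the proofs of the
corollaries.

We use three standard facts of singularity theory, \cite{AGV}: the Morse
lemma with parameters, the uniqueness of versal deformations, and the fact
that a singularity with Milnor algebra of dimension $\mu$ is determined by
its $(\mu+1)$-jet up to a change of coordinates. They hold for real analytic
germs as well.

\section{The generating function and local algebras}\label{s2}

\subsection{Flags over a local algebra}\label{s21}
Fix exponents and degrees satisfying \eqref{fuchs}, and an ordering
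$\delta=(\delta_1,\dots,\delta_p)$ of the degrees $d_1,\dots,d_p$. Let $R$
be a finite-dimensional local $\C$-algebra with maximal ideal $\mm$, and let
$z_1,\dots,z_n\in R$ be distinct modulo $\mm$.

A {\it flag of type $\delta$} is a chain $V_1\subset\dots\subset V_p\subset
R[x]$ of $R$-modules such that
\begin{itemize}
\item there are monic $u_1,\dots,u_p$ of degrees $\delta_1,\dots,\delta_p$
with $V_i$ spanned by $u_1,\dots,u_i$;
\item for every $j$, the module $V_p$ has a basis of polynomials of the form
$(x-z_j)^{e_i(j)}\bigl(1+O(x-z_j)\bigr)$, $1\leq i\leq p$.
\end{itemize}
The leading coefficient of the Wronski determinant $\Wr(u_1,\dots,u_i)$ is a
non-zero integer. Let $W_i$ be the corresponding monic polynomial, and let
$W_0=1$. Put
$$
Z_i=\prod_{j=1}^n(x-z_j)^{e_1(j)+\dots+e_i(j)-i(i-1)/2},\qquad 0\leq i\leq p.
$$
Expressing $u_1,\dots,u_i$ in the basis attached to $z_j$, for each $j$, we
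see that $W_i=Z_iT_i$ with $T_i$ monic. The degree of $T_i$ is determined by
$\delta$ and the exponents, and $T_0=T_p=1$ by \eqref{fuchs}.

Call a tuple $(T_1,\dots,T_{p-1})$ of monic polynomials of these degrees
{\it regular} if, modulo $\mm$, each $T_i$ has simple roots different from
the $z_j$ and from the roots of $T_{i\pm1}$. Each $T_i$ is then a product of
linear factors over $R$ in a unique way. Call a flag regular if its tuple
is. As a function of the roots, the generating function is
$$
\Phi=\prod_{i=1}^{p-1}
\frac{\Delta(T_i)\,\Res(T_i,Z_i)^2}
{\Res(T_i,Z_{i-1})\,\Res(T_i,Z_{i+1})\,\Res(T_i,T_{i+1})}\,.
$$
For simple roots of the Wronskian and increasing $\delta$ this is
\eqref{Phi}. The critical point equations of $\log\Phi$ are
\begin{equation}\label{BAE}
\frac{W_i''(t)}{W_i'(t)}=\frac{W_{i-1}'(t)}{W_{i-1}(t)}
+\frac{W_{i+1}'(t)}{W_{i+1}(t)}\qquad\text{for every root $t$ of $T_i$.}
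\end{equation}

\begin{prop}\label{P1}
The map from flags to tuples is a bijection between the regular flags of
type $\delta$ and the regular tuples satisfying \eqref{BAE}.
\end{prop}

\begin{proof}
We use Jacobi's identity
\begin{multline}\label{Jac}
\Wr\bigl(\Wr(u_1,\dots,u_i),\,\Wr(u_1,\dots,u_{i-1},u)\bigr)\\
=\Wr(u_1,\dots,u_{i-1})\,\Wr(u_1,\dots,u_i,u).
\end{multline}
For $u=u_{i+1}$ it gives a polynomial $\tilde W$ with
$W_i\tilde W'-W_i'\tilde W=W_{i-1}W_{i+1}$. Evaluating this relation and its
derivative at a root of $T_i$ gives \eqref{BAE}.

By \eqref{Jac} and induction, the monic differential operator
$$
u\mapsto\Wr(u_1,\dots,u_i,u)/\Wr(u_1,\dots,u_i)
$$
is determined by $W_1,\dots,W_i$. Its kernel in $R[[x-x_0]]$, for a generic
$x_0\in\C$, is $V_i$. So the map is injective.

Now take a regular tuple satisfying \eqref{BAE}, put $W_i=Z_iT_i$, and let
$$
h_l=\frac{W_{l-1}W_{l+1}}{W_l^2}=B_l\,\frac{T_{l-1}T_{l+1}}{T_l^2}\,,\qquad
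B_l=\prod_{j=1}^n(x-z_j)^{e_{l+1}(j)-e_l(j)-1}.
$$
Here $B_l$ is a polynomial. Equations \eqref{BAE} say that $h_l$ has zero
residue at every root of $T_l$. Fix $i$ and put $g_i=1$. We claim that one
can choose $g_{i-1},\dots,g_1$ successively so that
\begin{equation}\label{g}
g_l'=h_lg_{l+1}=\frac{B_lT_{l-1}\cdot(T_{l+1}g_{l+1})}{T_l^2}\,,
\qquad T_lg_l\in R[x].
\end{equation}
Suppose $g_{l+1}$ has been chosen, and let $t$ be a root of $T_l$. The
function $g_{l+1}$ has no pole at $t$. Moreover $g_{l+1}'(t)=0$, either
because $g_{l+1}=1$ or by \eqref{g} with $l+1$ in place of $l$. Hence
$h_lg_{l+1}$ has zero residue at $t$. The differences of the roots of $T_l$
are invertible, so partial fractions apply, and every primitive of
$h_lg_{l+1}$ is a polynomial divided by $T_l$. This proves the claim.

Thus
$$
u_i=W_1g_1=W_1\int h_1\int h_2\cdots\int h_{i-1}
$$
is a polynomial, and
$\Wr(u_1,\dots,u_i)=W_1^ih_1^{i-1}\cdots h_{i-1}=W_i$. Changing the
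constants of integration adds to $u_i$ a combination of
$u_1,\dots,u_{i-1}$, so the span $V_i$ of $u_1,\dots,u_i$ does not depend on
them.

If all primitives are chosen to vanish at $z_j$, then $u_i$ is
$(x-z_j)^{e_i(j)}$ times a polynomial with invertible value at $z_j$. If
they are chosen without constant term in $R((1/x))$, then the leading term
of $g_l$ is a non-zero rational multiple of $x^{\delta_i-\delta_l}$. Indeed,
$h_l$ has leading term $x^{\delta_{l+1}-\delta_l-1}$, and
$\delta_i\neq\delta_l$ for $l<i$. With this choice $u_i$ has degree
$\delta_i$ and invertible leading coefficient. So the $V_i$ form a flag of
type $\delta$ with the given tuple.
\end{proof}

\subsection{The critical scheme}\label{s22}
Let now $z_j\in\C$. A plane with degrees $d_1,\dots,d_p$ has a unique
reduced echelon basis $b_1,\dots,b_p$ with $\deg b_i=\delta_i$. The flags of
type $\delta$ in it are given uniquely by
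$$
u_i=b_i+\sum_{l>i,\ \delta_l<\delta_i}y_{il}\,b_l .
$$
So the flags of type $\delta$ over $R$ are the $R$-points of
$\I\times\C^\nu$, where $\nu$ is the number of inversions of $\delta$. The
bijection of Proposition~\ref{P1} is natural in $R$, and a complete local
algebra is determined by its homomorphisms to all such $R$. We obtain the
following.

\begin{lemma}\label{L1}
Suppose that $V\in\I$ has a regular flag of type $\delta$, and let $t^0$ be
the corresponding critical point. Then the quotient of $\C[[t-t^0]]$ by the
partial derivatives of $\log\Phi$ is isomorphic to
$A_V[[y_1,\dots,y_\nu]]$. If $\delta$ is increasing, then $A_V$ is the
Milnor algebra of $\log\Phi$ at $t^0$. \qed
\end{lemma}

\section{Local algebras are Milnor algebras}\label{s3}

\subsection{Two lemmas}\label{s31}
For a degenerate plane the flag defined by increasing degrees is not
regular, and we have to use another one.

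\begin{lemma}[cf.~\cite{MV1}]\label{L2}
Every $V\in\I$ has a regular flag with decreasing $\delta$.
\end{lemma}

\begin{proof}
A generic complete flag in $V$ has decreasing $\delta$. Its member $V_i$ has
exponents $e_1(j),\dots,e_i(j)$ at $z_j$, so $T_i(z_j)\neq0$.

Let $t$ be different from all $z_j$. The exponents of $V$ at $t$ are
$0,\dots,p-1$. A complete flag defines an ordering $\pi_1,\dots,\pi_p$ of
them such that $V_i$ has exponents $\pi_1,\dots,\pi_i$. The flags with a
given ordering form a cell whose codimension is the number of inversions,
and for these flags $W_i$ vanishes at $t$ to order
$\sum_{l\leq i}(\pi_l-l+1)$. If there is at most one inversion, then
$W_1\cdots W_{p-1}$ has at most a simple root at $t$. So the flags for which
this product has a multiple root at $t$ form a set of codimension at least
two. The union of these sets over all $t$ has codimension at least one.
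Hence a generic flag is regular.
\end{proof}

For such a flag the critical point is not isolated. The next lemma removes
the extra variables.

\begin{lemma}\label{L3}
Let $F$ be a formal power series, and let $J\subset\C[[t]]$ be the ideal of
its partial derivatives. Suppose that
$\C[[t]]/J\cong A[[y_1,\dots,y_\nu]]$, where $A$ is a finite-dimensional
local complete intersection. Then $A$ is the Milnor algebra of a
singularity.
\end{lemma}

\begin{proof}
Lift to $\C[[t]]$ the $y_i$ and a minimal set of generators of the maximal
ideal of $A$, and complete them to a coordinate system by elements of $J$.
We get coordinates $(x,y)$ in which $J$ is generated by an ideal
$J_0\subset\C[[x]]$ with $\C[[x]]/J_0=A$. In particular $J$ is stable under
the operators $\partial/\partial y_i$. If there are no variables $x$, then
$A=\C$ and there is nothing to prove.

Put $f(x)=F(x,0)$ and $g_i(x)=(\partial F/\partial y_i)(x,0)$, and let $J_f$
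be the ideal of partial derivatives of $f$. Then
$$
J_0=J_f+(g_1,\dots,g_\nu),\qquad
\frac{\partial g_i}{\partial x_a}
=\frac{\partial}{\partial y_i}\frac{\partial F}{\partial x_a}\Big|_{y=0}\in J_0 .
$$
Let $\gamma:\C[[x]]\to\Bbbk[[\sigma]]$ be a local homomorphism of
$\C$-algebras, where $\Bbbk$ is a field. Suppose that $\gamma(J_0)$
generates the ideal $(\sigma^c)$. By the chain rule $d\gamma(g_i)/d\sigma$
is divisible by $\sigma^c$. Since $g_i(0)=0$, the series $\gamma(g_i)$ is
divisible by $\sigma^{c+1}$. Hence $\gamma(J_f)$ also generates
$(\sigma^c)$.

By the valuative criterion, $J_f$ and $J_0$ have the same integral closure.
So $J_f$ has finite codimension, and the two ideals have the same
Hilbert--Samuel multiplicity, \cite[Ch.~6 and~11]{HS}. Both are generated by
regular sequences, so their multiplicities equal their codimensions. As
$J_f\subset J_0$, we get $J_f=J_0$. Finally, replacing $f$ by a Taylor
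polynomial of high order does not change $J_f$, by Nakayama's lemma.
\end{proof}

\subsection{Necessity in Theorem~\ref{T1}}\label{s32}
Let $V\in\I$. Choose a flag by Lemma~\ref{L2}. By Lemma~\ref{L1}, the
hypothesis of Lemma~\ref{L3} holds for $F=\log\Phi$ and $A=A_V$. So $A_V$ is
a Milnor algebra. \qed

\medskip\noindent
{\bf Remark.} The complete intersection $\C[x,y]/(g_1,g_2)$, with generic
binary quartics $g_1,g_2$, is not a Milnor algebra. Otherwise the pencil
spanned by $g_1,g_2$ would be spanned by the two derivatives of a binary
quintic. Such pencils depend on at most five parameters, while all pencils
of quartics depend on six.

\section{Critical points in an external field}\label{s4}

The logarithm of \eqref{HS} has the form
\begin{equation}\label{FU}
F_U(t)=2\sum_{a<b}\log(t_a-t_b)+\sum_{a=1}^kU(t_a).
\end{equation}
In this section $U$ is an arbitrary function holomorphic near the points
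under consideration.

\subsection{Admissible matrices}\label{s41}
Call a symmetric matrix {\it admissible} for distinct points
$t_1,\dots,t_k$ if its off-diagonal entries are $(t_a-t_b)^{-2}$. There is
no condition on the diagonal. Up to a factor $2$, these are the Hessians of
the functions \eqref{FU}. We identify symmetric matrices with quadratic
forms. For a vector $y$ with non-zero coordinates there is a unique
admissible matrix which annihilates $y$.

\begin{lemma}\label{L4}
For every $q\geq1$ there are distinct real $u_0,\dots,u_q$ such that the
admissible matrix $G$ annihilating the vector
$y_c=\prod_{b\neq c}(u_c-u_b)^{-1}$ has rank $q$.
\end{lemma}

\begin{proof}
The condition is Zariski open, so it is enough to find complex $u_c$. Since
$Gy=0$, for $v_c=y_c\xi_c$ we have
$$
G(v)=-\sum_{b<c}\frac{y_by_c}{(u_b-u_c)^2}\,(\xi_b-\xi_c)^2 .
$$
Take the roots of unity of order $q+1$ as the $u_c$. Then $y_c=u_c/(q+1)$
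and $-u_bu_c/(u_b-u_c)^2=|u_b-u_c|^{-2}$. All coefficients of the squares
are positive, so the rank is $q$.
\end{proof}

Say that linear forms $\ell_1,\dots,\ell_k$ on a vector space are
{\it $M$-spanning} if for each $1\leq m\leq M$ their $m$-th powers span the
homogeneous polynomials of degree $m$. This is an open condition, and it
survives adding further forms.

\begin{prop}\label{P2}
For any $r\geq1$ and $M\geq2$ there are distinct real points
$t_1,\dots,t_k$ and a real admissible matrix whose kernel $K$ has dimension
$r$, such that the coordinate functions restricted to $K$ are $M$-spanning.
\end{prop}

The points will form small clusters. Each cluster has one distinguished
direction of displacement, which acts on the other clusters through a linear
combination of derivatives. These combinations can be chosen to give any
prescribed interaction between the clusters.

\begin{proof}
Choose $M$-spanning real forms $\ell_1,\dots,\ell_\kappa$ on $\R^r$. They
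embed $\R^r$ into $\R^\kappa$. Let $K_0$ be the image, and let $S$ be a real
symmetric $\kappa\times\kappa$ matrix with kernel $K_0$.

\smallskip
{\it Step 1. The interaction.} We construct real functionals
$$
L_i(\psi)=\sum_{m=0}^{q_i}L_{i,m}\frac{\psi^{(m)}(i)}{m!}\,,\qquad
q_i\geq1,\quad L_{i,q_i}=1,\quad 1\leq i\leq\kappa,
$$
supported at the points $1,\dots,\kappa$, such that
\begin{equation}\label{LL}
(L_i\otimes L_j)\bigl((x-x')^{-2}\bigr)=S_{ij}\qquad\text{for } i\neq j.
\end{equation}
Suppose that $L_1,\dots,L_{j-1}$ have been chosen. Applying $L_i$, $i<j$, to
$(x-x')^{-2}$ in the variable $x$ gives a rational function $\psi_i(x')$
with a pole at $i$ and no other poles. These functions are linearly
independent. So, for $q_j$ large, their jets of order $q_j-1$ at the point
$j$ are linearly independent. Put $L_{j,q_j}=1$. The equations
$L_j(\psi_i)=S_{ij}$, $i<j$, can then be solved for the remaining
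coefficients of $L_j$.

\smallskip
{\it Step 2. The clusters.} For each $i$ take $u_{i,0},\dots,u_{i,q_i}$ from
Lemma~\ref{L4}, and put $t_{i,c}=i+\eps u_{i,c}$ with $\eps\neq0$ small.
Define a vector $y_i(\eps)$ by the Vandermonde system
$$
\sum_c y_{i,c}(\eps)\,(\eps u_{i,c})^m=L_{i,m}\,,\qquad 0\leq m\leq q_i .
$$
The vector $\tilde y_i=\eps^{q_i}y_i(\eps)$ satisfies
$\sum_c\tilde y_{i,c}u_{i,c}^m=\eps^{q_i-m}L_{i,m}$. So it is a polynomial
in $\eps$, and its value at $\eps=0$ is the vector of Lemma~\ref{L4}. Let
$G_i(\eps)$ be the admissible matrix for the points $u_{i,c}$ which
annihilates $\tilde y_i$. It is analytic at $\eps=0$, and $G_i(0)$ has rank
$q_i$.

For a convergent series $\psi=\sum_m\psi_m(x-i)^m$ we have
\begin{equation}\label{Le}
\sum_c y_{i,c}(\eps)\,\psi(t_{i,c})
=L_i(\psi)+\sum_{m>q_i}\eps^{m-q_i}\psi_m\sum_c\tilde y_{i,c}u_{i,c}^m .
\end{equation}
This is analytic at $\eps=0$, with value $L_i(\psi)$. The same holds if
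$\psi$ depends analytically on further variables.

\smallskip
{\it Step 3. The limit.} Let $v=(v_{i,c})$, and write $v_i$ for the part of
$v$ belonging to the $i$-th cluster. For real $\tau_1,\dots,\tau_\kappa$
consider the form
$$
\sum_i\eps^{-2}G_i(\eps)(v_i)
+\sum_i\tau_i\Bigl(\frac{v_{i,0}}{y_{i,0}(\eps)}\Bigr)^2
+\sum_{i\neq j}\sum_{b,c}\frac{v_{i,b}\,v_{j,c}}{(t_{i,b}-t_{j,c})^2}\,.
$$
It is admissible for the points $t_{i,c}$. Pass to coordinates $(\xi,w)$
defined by
$$
v_i=\xi_i\,y_i(\eps)+\eps w_i,\qquad w_{i,0}=0 .
$$
The first two sums become $\sum_iG_i(\eps)(w_i)$ and $\sum_i\tau_i\xi_i^2$.
By \eqref{Le} and \eqref{LL}, the third sum is analytic at $\eps=0$ with
value $\sum_{i\neq j}S_{ij}\xi_i\xi_j$. So in the new coordinates we have a
family of forms $Q_{\eps,\tau}$, analytic at $\eps=0$. For $\eps=0$ and
$\tau_i=S_{ii}$ it equals
$$
S(\xi)+\sum_iG_i(0)(w_i).
$$
The hyperplane $w_{i,0}=0$ is complementary to the kernel of $G_i(0)$.
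Hence the kernel of the last form is $K_0\oplus0$.

\smallskip
{\it Step 4. Keeping the kernel.} Fix a complement to $K_0\oplus0$. For
$(\eps,\tau)$ near the above values, $Q_{\eps,\tau}$ is nondegenerate on
this complement. Eliminating the corresponding variables gives a quadratic
form $\bar Q_{\eps,\tau}$ on $K_0$, the Schur complement. At the base point
$$
\bar Q=0,\qquad \partial\bar Q/\partial\tau_i=\ell_i^2 ,
$$
and these squares span all quadratic forms on $K_0$. By the implicit
function theorem there is a real analytic $\tau(\eps)$ with
$\tau_i(0)=S_{ii}$ and $\bar Q_{\eps,\tau(\eps)}=0$.

The kernel of $Q_{\eps,\tau(\eps)}$ then has dimension $r$ and tends to
$K_0\oplus0$ as $\eps\to0$. For small $\eps\neq0$ the forms $\xi_i$ are
therefore $M$-spanning on it. Each $\xi_i$ is a non-zero multiple of the
original coordinate $v_{i,0}$. This proves the proposition.
\end{proof}

\subsection{Prescribing the singularity}\label{s42}

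\begin{prop}\label{P3}
For any singularities $f_1,\dots,f_s$ there are $k\geq1$, $M\geq2$, points
$t^1,\dots,t^s\in\R^k$ whose $sk$ coordinates $t^i_a$ are distinct, and
numbers $c^i_{a,m}$, $1\leq m\leq M$, with the following property. Suppose
that for all $i$ and $a$
\begin{equation}\label{jets}
U(t^i_a+v)=U(t^i_a)+\sum_{m=1}^Mc^i_{a,m}v^m+O(v^{M+1}).
\end{equation}
Then
\begin{itemize}
\item[(i)] $F_U$ has a critical point at $t^i$, stably equivalent to $f_i$;
\item[(ii)] if the $M$-jets of functions $\psi$ at the $sk$ points span the
space of all such collections of jets, then the functions $\sum_a\psi(t_a)$
span the direct sum of the $s$ Milnor algebras.
\end{itemize}
If the $f_i$ are real, the numbers $c^i_{a,m}$ can be taken real, and for
real $U$ the equivalences are real.
\end{prop}

\begin{proof}
After adding squares, all $f_i$ are germs at $0\in\C^r$ for the same
$r\geq1$. Let $M$ exceed the dimensions of their Milnor algebras. Take a
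point $t=(t_1,\dots,t_k)$ and a matrix $H$ with kernel $K$ from
Proposition~\ref{P2}. Admissibility is invariant under a common translation
of the $t_a$. Let $t^1,\dots,t^s$ be real translates of $t$ with disjoint
sets of coordinates. The jets of $U$ at different $t^i$ are chosen
independently, so it is enough to treat one germ $f$ at the point $t$.

Write $F(v)=F_U(t+v)-F_U(t)$. Choose $c_{a,1}$ so that $dF(0)=0$. Let
$c^0_{a,2}$ be the values for which the quadratic part of $F$ is $H$. Choose
a real complement to $K$ and write $v=(x,w)$ with $x\in K$. For $c_{a,2}$
near $c^0_{a,2}$ the equation $\partial F/\partial w=0$ has a unique
solution germ $w=w(x)$ with $w(0)=0$. Put
$$
g(x)=F(x,w(x)).
$$
By the Morse lemma with parameters, $F$ is stably equivalent to $g$.

Let $v_a(x)$ be the $a$-th coordinate of $(x,w(x))$, and let $\ell_a(x)$ be
its linear part. The forms $\ell_a$ and the quadratic part of $g$ depend
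only on the $c_{a,2}$. For $c_{a,2}=c^0_{a,2}$ the $\ell_a$ are the
coordinate functions on $K$, so they remain $M$-spanning for nearby values.
Since $\partial F/\partial w$ vanishes along $w(x)$, we have
\begin{equation}\label{dg}
\frac{\partial g}{\partial c_{a,m}}=v_a(x)^m=\ell_a(x)^m+O(|x|^{m+1}),
\qquad m\geq2 .
\end{equation}
For the same reason, the remainder in \eqref{jets} does not affect the
$M$-jet of $g$.

At $c_{a,2}=c^0_{a,2}$ the quadratic part of $g$ is zero. By \eqref{dg} it
is a submersive function of the $c_{a,2}$ there. Identify $K$ with $\R^r$.
For small real $\eta\neq0$ we can thus choose the $c_{a,2}$ so that $g(x)$
and $f(\eta x)$ have the same quadratic part. Fix these values, and with
them the forms $\ell_a$.

Let $m\geq3$. Integrating \eqref{dg}, we see that adding arbitrary numbers
$\gamma_a$ to the $c_{a,m}$ changes $g$ by
$\sum_a\gamma_a\ell_a^m+O(|x|^{m+1})$. Taking $m=3,\dots,M$ in turn, we make
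the $M$-jet of $g$ equal to that of $f(\eta x)-f(0)$. Finite determinacy
gives (i). If $f$ is real, all these choices can be made over $\R$.

Restriction to $w=w(x)$ identifies the Milnor algebras of $F$ and $g$. The
$M$-th power of the maximal ideal of this algebra is zero. The functions
$v_a(x)^m$, $0\leq m\leq M$, have leading terms $\ell_a^m$, so they span it.
The class of $\sum_a\psi(t_a+v_a)$ is the combination of these functions
with the Taylor coefficients of $\psi$ as coefficients. This gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{s5}

We keep the notation of Proposition~\ref{P3} and put $D=sk(M+1)$.

\subsection{One partition with two parts}\label{s51}
By Hermite interpolation there is a polynomial $P$ of degree less than $D$
such that, for all $i$ and $a$,
$$
P(t^i_a+v)=\exp\Bigl(-\sum_{m=1}^Mc^i_{a,m}v^m\Bigr)+O(v^{M+1}).
$$
Put
$$
B=\prod_{i,a}(x-t^i_a)^{M+1},\qquad W=P+(x-c)B .
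$$
The polynomial $W$ is monic of degree $D+1$ and does not vanish at the
$t^i_a$. It has a multiple root only if $c$ is a critical value of the
non-constant rational function $x+P/B$. Choose a real $c$ which is not.

The function $U=-\log W$ satisfies \eqref{jets}. Let
$$
\lambda^0=(D+1-k,\,k,\,0,\dots,0).
$$
This is a partition, because $D\geq3k$. For every $p\geq2$ the function
$\log\Phi_{\lambda^0}(\,\cdot\,;W)$ equals $F_U$ up to a constant. The
derivatives of $U$ with respect to the coefficients of $W$ are the functions
$-x^j/W$, $0\leq j\leq D$. Their $M$-jets at the $sk$ points span all
collections of jets.

Propositions~\ref{P1} and~\ref{P3} now give $s$ distinct nondegenerate
planes satisfying (i) and (ii) of Theorem~\ref{T2} for $\lambda=\lambda^0$.
If the $f_i$ are real, then $W$ is real. The planes are then real too, since
a plane is determined by its tuple.

\subsection{Persistence}\label{s52}
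We need the usual stability property of versal families, for several
critical points at once.

\begin{lemma}\label{L5}
Let $F_\eps(t;a)$ be holomorphic in $(t,a,\eps)$ near the points
$(t^i,a^0,0)$, and let $F_0$ be versal at the critical points
$t^1,\dots,t^s$ of $F_0(\,\cdot\,;a^0)$. Then for small $\eps$ there are
$a(\eps)$ near $a^0$ and $t^i(\eps)$ near $t^i$ such that
$F_\eps(\,\cdot\,;a(\eps))$ has the same singularities at the points
$t^i(\eps)$, up to changes of coordinates, and $F_\eps$ is versal at these
points. For real data and real $\eps$, everything can be chosen real.
\end{lemma}

\begin{proof}
Take the algebras of germs in $(t,a,\eps)$ at the $s$ points, modulo the
derivatives $\partial F/\partial t_l$, and form their direct sum. By
versality and the Weierstrass preparation theorem, it is generated by the
$\partial F/\partial a_j$ as a module over the germs in $(a,\eps)$. Hence
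there is a vector field
$$
\frac{\partial}{\partial\eps}
+\sum_j\alpha_j(a,\eps)\frac{\partial}{\partial a_j}
+\sum_l\beta_l(t,a,\eps)\frac{\partial}{\partial t_l}
$$
near the $s$ points which annihilates $F$, with the same $\alpha_j$ near all
of them. Its flow identifies the family $F_0$ with the family $F_\eps$. In
the real case, first average the field with its complex conjugate.
\end{proof}

\subsection{Adding a box}\label{s53}
Suppose that there are distinct nondegenerate planes in $\Omega_\lambda$
satisfying (i) and (ii). Let $\lambda'$ be a partition obtained from
$\lambda$ by adding $1$ to $\lambda_m$, where $m\leq p$. We show that the
same holds for $\lambda'$.

The degree of $W_{p-l}$ is $k_l=\lambda_{l+1}+\dots+\lambda_p$. In passing
to $\lambda'$, each of the polynomials $W_p,W_{p-1},\dots,W_{p-m+1}$ gains
one root. Write the new root of $W_{p-l}$ as $\zeta_l/\eps$, and set
$\zeta_0=1$. So the new Wronskian is $(x-1/\eps)W$. Since
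$2k_l-k_{l-1}-k_{l+1}=\lambda_{l+1}-\lambda_l$, formula \eqref{Phi} gives
$$
\Phi_{\lambda'}=\pm\,\eps^{e}\,\Phi_\lambda(t;W)\,\Psi(\zeta)\,
\bigl(1+O(\eps)\bigr),\qquad
\Psi=\prod_{l=1}^{m-1}\frac{\zeta_l^{\lambda_{l+1}-\lambda_l}}{\zeta_{l-1}-\zeta_l}\,.
$$
Here $e$ is an integer, and the factor $1+O(\eps)$ is holomorphic in all
variables at $\eps=0$ as long as the $\zeta_l$ are non-zero. For $m=1$ we
have $\Psi=1$.

Substitute $\zeta_l=\sigma_1\cdots\sigma_l$. Then
$$
\Psi=\prod_{l=1}^{m-1}\frac{\sigma_l^{-b_l}}{1-\sigma_l}\,,\qquad
b_l=\lambda_l-\lambda_m+m-1-l .
$$
We have $b_l\geq1$, because $\lambda_{m-1}>\lambda_m$. So $\log\Psi$ has the
critical point $\sigma_l=b_l/(b_l+1)$, with positive definite Hessian. At
this point $1=\zeta_0>\zeta_1>\dots>\zeta_{m-1}>0$.

Put $F_\eps=\log(\pm\eps^{-e}\Phi_{\lambda'})$, with the coefficients of $W$
as parameters. Then $F_0=\log\Phi_\lambda+\log\Psi$ has $s$ critical points
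stably equivalent to $f_1,\dots,f_s$, and it is versal at them. By
Lemma~\ref{L5} the same holds for $F_\eps$ with $\eps\neq0$ small and real.
Letting the new root of the Wronskian vary as well preserves versality.

The new roots are large and distinct from each other, and the old roots have
moved only slightly. So the new Wronskian has distinct roots, and the $s$
tuples are regular and distinct. By Proposition~\ref{P1} they come from
distinct nondegenerate planes in $\Omega_{\lambda'}$. Real data remain real.

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T1}}\label{s54}
Put $N=D+1-k$. Any partition with at most $p$ parts and $\lambda_2\geq N$
contains $\lambda^0$, and so is obtained from $\lambda^0$ by adding boxes
one at a time. Sec.~\ref{s51} and Sec.~\ref{s53} give (i), (ii) and the
statement on reality. Lemma~\ref{L1} gives (iii). This proves
Theorem~\ref{T2}, and together with Sec.~\ref{s32} it proves
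Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem~\ref{T3}}\label{s55}
Now $U=-\sum_jm_j\log(x-z_j)$. All $z_j$ below are different from the
$t^i_a$.

For any $D$ distinct points $z_j$, the $M$-jets of the functions
$\partial U/\partial z_j=m_j/(x-z_j)$ at the $sk$ points form a basis of the
space of jets. Indeed, a non-zero combination of these functions has a
numerator of degree less than $D$, so it cannot have $D$ zeros. By
Proposition~\ref{P3}, it remains to find distinct $z_j$ satisfying
\eqref{jets}.

Let $n\geq n_0=2D+2$. Divide the indices $j$ into two groups, each with at
least $D+1$ elements. For each group, consider the map which sends a
configuration of distinct points to the Taylor coefficients of orders
$1,\dots,M$, at the $t^i_a$, of its contribution to $U$. By the previous
paragraph this algebraic map is a submersion, even when any one point is
kept fixed. So its image contains a non-empty Zariski open set.

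Every vector is a sum of elements of two given non-empty Zariski open sets.
Hence \eqref{jets} has a solution with distinct points in each group. If a
point of the first group coincides with a point of the second, move it
slightly and compensate by a small motion of the other points of the first
group. This removes the coincidence and creates no new one. After finitely
many steps all $z_j$ are distinct. \qed

\section{The Wronski map and the Gaudin hamiltonians}\label{s6}

\subsection{Proof of Corollary~\ref{C1}}\label{s61}
Let $C$ be the germ of the analytic space
$\{(t,W):\ d_t\log\Phi_\lambda=0\}$ at the point given by $V^i$. Taking the
roots of $W_1,\dots,W_{p-1}$ defines a holomorphic map
$(\Omega_\lambda,V^i)\to C$ which preserves $W$.

Consider an $R$-point of $\Omega_\lambda$ reducing to $V^i$. Its Wronskian
is $\prod_j(x-z_j)$ with $z_j\in R$. By row reduction at $z_j$, it has a
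basis whose first $p-1$ elements begin with $1,(x-z_j),\dots,(x-z_j)^{p-2}$,
and whose last element is $c(x-z_j)^{p-1}+(x-z_j)^p+\dots$. The Wronskian
vanishes at $z_j$, so $c=0$. Thus the flag defined by increasing degrees is
a regular flag in the sense of Sec.~\ref{s21}. By Proposition~\ref{P1}, now
with variable $z_j$, our map is bijective on $R$-points for all $R$. Hence
it is an isomorphism.

So the germ of the Wronski map is the projection of $C$ to the space of
parameters. By (i), (ii) and the uniqueness of versal deformations, the
family $\log\Phi_\lambda$ is equivalent to $f_i+\sum_la_l\varphi_l$, up to
nondegenerate quadratic forms in new variables and parameters on which
nothing depends. This gives the corollary. \qed

\subsection{Proof of Corollary~\ref{C2}}\label{s62}
Take $p=2$ and all $L_j=\C^2$. The isomorphism of Theorem~B matches the
coefficients of the monic differential operator annihilating $V$ with those
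of the operator
$$
\bigl(\partial-e_{11}(x)\bigr)\bigl(\partial-e_{22}(x)\bigr)
-e_{21}(x)e_{12}(x),\qquad
e_{ab}(x)=\sum_j\frac{e_{ab}^{(j)}}{x-z_j}\,,
$$
where $e_{ab}^{(j)}$ is a matrix unit acting in the $j$-th factor,
\cite[Sec.~5]{MTV1}. The coefficient of $\partial^0$ in this operator has
residue $H_j$ at $z_j$.

The operator annihilating $V$ is $\partial^2-(W'/W)\partial+h(x)$, where
$h$ has at most simple poles. Applying it to $W_1$ shows that the residue of
$h$ at $z_j$ is
$$
\frac{W_1'(z_j)}{W_1(z_j)}=-\frac{\partial\log\Phi_\lambda}{\partial z_j}\,.
$$
This computation is valid over $A_V$ for any nondegenerate $V$. So, in the
situation of Theorem~\ref{T2}, the space $(\C^2)^{\otimes n}$ contains a
copy of $\bigoplus_iA_{V^i}$. By (ii), multiplication by any element of this
algebra is the restriction of a linear combination of the $H_j$.

Let $q=\dim E\geq1$, and let $E=\bigoplus_\alpha E_\alpha$ be the
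decomposition into joint generalized eigenspaces, $\alpha\in\C^m$. The
operators $X_l-\alpha_l$ make $E_\alpha$ a module over
$A_0=\C[x_1,\dots,x_m]/(x_1^q,\dots,x_m^q)$. The dual module is a quotient
of $A_0^{\oplus q}$, and $A_0$ is isomorphic to its own dual. So $E_\alpha$
embeds into $A_0^{\oplus q}\cong A_0[y]/(y^q)$. This is the Milnor algebra
of
$$
x_1^{q+1}+\dots+x_m^{q+1}+y^{q+1}.
$$
Apply Theorem~\ref{T2} to one copy of this singularity for each $\alpha$.
Choose $Y_l$ acting on the copy labelled by $\alpha$ as multiplication by
$\alpha_l+x_l$, and let $\iota$ be the sum of the embeddings. \qed

\medskip\noindent
{\bf Remark.} We have not tried to make the number $N$ in Theorem~\ref{T2}
small. The smallest Grassmannian in which a given singularity occurs is not
determined here.

\begin{thebibliography}{MTV2}

\bibitem[AGV]{AGV} V.~Arnold, S.~Gusein-Zade, A.~Varchenko,
{\it Singularities of differentiable maps}, Vol.~I, Birkh\"auser, 1985.

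\bibitem[EG]{EG} A.~Eremenko, A.~Gabrielov, {\it Rational functions with
real critical points and the B.~and M.~Shapiro conjecture in real
enumerative geometry}, Ann. of Math. 155 (2002), 105--129.

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, {\it Divisors on general curves and
cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[Go]{Go} L.~Goldberg, {\it Catalan numbers and branched coverings by
the Riemann sphere}, Adv. Math. 85 (1991), 129--144.

\bibitem[HS]{HS} C.~Huneke, I.~Swanson, {\it Integral closure of ideals,
rings, and modules}, Cambridge University Press, 2006.

\bibitem[MTV1]{MTV1} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Schubert
calculus and representations of the general linear group}, J. Amer. Math.
Soc. 22 (2009), 909--940.

\bibitem[MTV2]{MTV2} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Bethe algebra
of the $\gl_{N+1}$ Gaudin model and algebra of functions on the critical set
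of the master function}, in: New trends in quantum integrable systems, World
Scientific, 2011.

\bibitem[MV1]{MV1} E.~Mukhin, A.~Varchenko, {\it Critical points of master
functions and flag varieties}, Commun. Contemp. Math. 6 (2004), 111--163.

\bibitem[MV2]{MV2} E.~Mukhin, A.~Varchenko, {\it Norm of a Bethe vector and
the Hessian of the master function}, Compos. Math. 141 (2005), 1012--1028.

\bibitem[MV3]{MV3} E.~Mukhin, A.~Varchenko, {\it Multiple orthogonal
polynomials and a counterexample to the Gaudin Bethe Ansatz conjecture},
Trans. Amer. Math. Soc. 359 (2007), 5383--5418.

\bibitem[NRS]{NRS} N.~Nekrasov, A.~Rosly, S.~Shatashvili, {\it Darboux
coordinates, Yang--Yang functional, and gauge theory}, Nuclear Phys. B Proc.
Suppl. 216 (2011), 69--93.

\bibitem[ReV]{ReV} N.~Reshetikhin, A.~Varchenko, {\it Quasiclassical
asymptotics of solutions to the KZ equations}, in: Geometry, topology, and
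physics for Raoul Bott, International Press, 1995, 293--322.

\bibitem[Ry]{Ry} L.~Rybnikov, {\it A proof of the Gaudin Bethe Ansatz
conjecture}, arXiv:1608.04625.

\bibitem[S]{S} I.~Scherbak, {\it A theorem of Heine--Stieltjes, the Schubert
calculus, and Bethe vectors in the $\mathrm{sl}_p$ Gaudin model}, arXiv
preprint, November 2002.

\bibitem[SV]{SV} I.~Scherbak, A.~Varchenko, {\it Critical points of
functions, $\mathrm{sl}_2$ representations, and Fuchsian differential
equations with only univalued solutions}, Mosc. Math. J. 3 (2003), 621--645.

\bibitem[Va]{Va} R.~Vakil, {\it Murphy's law in algebraic geometry:
badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
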